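\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of #1.}\ }
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\begin{document}

\title{Edgeworth-type expansions of every order for Markov chains converging to diffusions, uniformly in small time.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The $n$-step transition density of a nonhomogeneous Markov chain with a diffusion limit is expanded to an arbitrary order. Suppose that the innovations have $S\ge2$ moments and that the model has H\"older smoothness $\gamma$ in the current state. Then the remainder is $o(n^{-\beta/2})$ whenever $\beta\le S-2$ and $\beta<\gamma$. This holds with a polynomial weight of degree $S$, uniformly over all time lags $T\le1$. Neither the range of $\beta$ nor the degree can be improved. No smoothness in the jump variable is needed: boundedness of some iterated density is necessary and sufficient. In particular, the second order expansion has remainder $O(n^{-3/2})$, as conjectured by Konakov and Mammen.
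\end{abstract}

\noindent\textsl{Short title:} Edgeworth-type expansions of every order

\section{Introduction.}

For sums of independent identically distributed variables the local Edgeworth expansion is known in a final form. If the summands have $S$ moments and some convolution power has a bounded density, then the density of the normalized sum has an expansion with $\lfloor S\rfloor-2$ correction terms and a nonuniform remainder $o(n^{-(S-2)/2})$. See Petrov (1975), Theorem 19.2 in Bhattacharya and Rao (1976) and, for fractional $S$, Bobkov, Chistyakov and G\"otze (2011). We prove the corresponding theorem for Markov chains that converge to a diffusion.

Consider a chain that makes $n$ steps of length $h$ in time $T=nh$. Konakov and Mammen (2000) obtained the rate $n^{-1/2}$ in the local limit theorem by the parametrix method. Konakov and Mammen (2005) added two correction terms for homogeneous chains and fixed $T$. Konakov and Mammen (2009), cited below as KM, treated nonhomogeneous chains with $T\ge cn^{-\varkappa}$, $\varkappa<1/5$. Their remainder is $O(h^{1+\delta})$ with an unspecified $\delta>0$. They require four derivatives of the innovation density in the jump variable, and $(S'+2)d+4$ moments for a weight of degree $S'$. In their Remark 4 they conjecture that, under suitable regularity, the exact order of the remainder is $n^{-3/2}$. Konakov, Mammen and Woerner (2014) applied the expansion to statistical experiments.

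More is known for Euler schemes with Gaussian increments, see Bally and Talay (1996), Konakov and Mammen (2002), Guyon (2006), Gobet and Labart (2008) and Konakov and Menozzi (2017). For general innovations, Bitter and Konakov (2025) and Konakov, Kucher and Mammen (2026) bound the difference between the densities of the chain and the diffusion under weak conditions on the coefficients. Bally and Rey (2016) and Rey (2024) obtain rates in total variation for smooth schemes driven by independent noise. To our knowledge, no expansion beyond the second order, and none valid for all small $T$, was available for state dependent innovation densities.

Theorem 1 below gives expansions of every order for all $T\le1$, with the number of moments required in the independent case. Theorem 2 shows that its exponents are sharp. The conjecture of KM is Corollary 1.

The proof does not sum a parametrix series. It keeps one idea of that method, namely freezing the chain at the terminal point, and applies it to one band of frequencies at a time. This shows that, down to the scale of a single jump, the density of the chain is as smooth as the model. We then run a Lindeberg argument along a system of backward equations. Such systems are due to Talay and Tubaro (1990), and the use of Schauder theory for weak errors to Mikulevi\v{c}ius and Platen (1991). As in Bally and Talay (1996), smoothness of the law of the scheme is used on the second half of the time interval. For additive noise, regularity of the density in the forward variable was exploited by Fitoussi and Menozzi (2024) and, with Besov duality, by Jourdain and Menozzi (2026). Our product estimates are simple cases of those of Bony (1981).

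Section 2 contains the model, the results and a comparison with KM. The smoothing estimates are proved in Section 3 and the bounds on the correction terms in Section 4. Sections 5 and 6 complete the proofs.

\section{The main result: Edgeworth-type expansions of every order.}

Time ranges over $[0,1]$ or over $[0,\infty)$. For times $s<t$ with $T=t-s\le1$ put $h=T/n$ and consider the chain in $\R^d$
\begin{equation}
X_{k+1,h}=X_{k,h}+m(s+kh,X_{k,h})h+\sqrt h\,\xi_{k+1,h},\qquad X_{0,h}=x .
\end{equation}
Given the past, $\xi_{k+1,h}$ has the density $q(s+kh,X_{k,h},\cdot)$, where $q$ is a Borel function. The density $p_h(s,s+kh,x,\cdot)$ of $X_{k,h}$ is defined at every point by the Chapman--Kolmogorov integrals. We write $\mu_\nu(t,x)$, $\chi_\nu(t,x)$ and $\sigma(t,x)$ for the moments, the cumulants and the covariance matrix of $q(t,x,\cdot)$.

For noninteger $a>0$, let $C^a$ be the H\"older space of bounded functions on $\R^d$, and let $H^a$ be the parabolic H\"older space of order $a$ in space and $a/2$ in time. Fix a real $S\ge2$, a noninteger $\gamma>0$ and a real $\beta$ with
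\begin{equation}\label{range}
0\le\beta\le S-2,\qquad \beta<\gamma ,
\end{equation}
and put $r=\lfloor\beta\rfloor$. Our conditions are these.

\begin{description}
\item[(A1)] The densities $q(t,x,\cdot)$ are centered.
\item[(A2)] $\|q(t,\cdot,y)\|_{C^\gamma}\le\psi(y)$ for all $t,y$, where $\int(1+|y|)^S\psi(y)\,dy<\infty$.
\item[(A3)] For some integer $k_0$ and some $C$, $p_h(s,s+k_0h,x,y)\le Ch^{-d/2}$ for all $s,x,y$ and $h\le1/k_0$.
\item[(B1)] The drift $m$ belongs to $H^\gamma$ and is Lipschitz in $x$, uniformly in $t$. For $2\le|\nu|\le r+2$, the moment $\mu_\nu$ and its $x$-derivatives up to order $|\nu|-2$ belong to $H^{\gamma+2-|\nu|}$.
\end{description}

Condition (A3) is the analogue of Gnedenko's condition. It holds with $k_0=1$ if $q$ is bounded. The second part of (B1) holds if the moments lie in $H^\gamma$, and for homogeneous chains it follows from (A2). Conditions (A1) and (A2) imply that $\sigma$ is uniformly positive definite, see Lemma 2. Let $p(s,t,x,y)$ be the transition density of the diffusion with generator
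\[
L=\frac12\sum_{i,j}\sigma_{ij}(t,x)\,\partial_{x_i}\partial_{x_j}+\sum_i m_i(t,x)\,\partial_{x_i}.
\]

Taylor expansion of one step of the chain in space and time leads to the operators
\begin{equation}\label{Ai}
A_i=\sum_{2l+2|\kappa|+|\nu|=i+2}\frac{m(t,x)^\kappa\,\mu_\nu(t,x)}{l!\,\kappa!\,\nu!}\;\partial_t^l D_x^{\kappa+\nu},\qquad 0\le i\le r .
\end{equation}
Here $l\ge0$ is an integer and $\kappa,\nu$ are multi-indices. In particular $A_0=\partial_t+L$. The terms of the expansion are
\begin{equation}\label{pij}
\pi_0=p,\qquad \pi_j=\sum_{i=1}^j p\otimes A_i\pi_{j-i},
\end{equation}
where $(f\otimes g)(s,t,x,y)=\int_s^tdu\int f(s,u,x,z)g(u,t,z,y)\,dz$ and $A_i$ acts on the initial time and point. We read (\ref{pij}) in the sense of distributions in $y$. That is, for a Schwartz function $f$ we let $v_j\in H^{\gamma+2-j}$ solve successively on $[s,t]$
\begin{equation}\label{vj}
\sum_{i=0}^jA_iv_{j-i}=0\quad(0\le j\le r),\qquad v_0(t,\cdot)=f,\qquad v_j(t,\cdot)=0\quad(j\ge1),
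\end{equation}
and $\pi_j(s,t,x,\cdot)$ is the distribution $f\mapsto v_j(s,x)$. The solutions exist by (P1) in Section 3.3. The $\pi_j$ do not depend on $n$.

\head{Theorem 1.} \textit{Assume (\ref{range}), (A1), (A2) and (B1). Then $\pi_0,\dots,\pi_r$ are continuous functions of $y$, and}
\begin{equation}\label{pibound}
|h^{j/2}\pi_j(s,t,x,y)|\le Cn^{-j/2}\,T^{-d/2}\Big(1+\frac{|y-x|}{\sqrt T}\Big)^{-S}.
\end{equation}
\textit{The expansion}
\begin{equation}\label{main}
\sup_{0<t-s\le1}\ \sup_{x,y\in\R^d}T^{d/2}\Big(1+\frac{|y-x|}{\sqrt T}\Big)^{S}
\Big|p_h(s,t,x,y)-\sum_{j=0}^rh^{j/2}\pi_j(s,t,x,y)\Big|=o(n^{-\beta/2})
\end{equation}
\textit{holds as $n\to\infty$ if and only if (A3) is satisfied.}

\medskip
Applying (\ref{pibound}) to the term $j=3$ in (\ref{main}) gives the rate conjectured in KM.

\head{Corollary 1.} \textit{Assume (A1)--(A3) and (B1) with $S\ge5$, $\gamma>3$ and $r=3$. Then for large $n$ and all $T\le1$, $s$, $x$, $y$,}
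\[
\big|p_h-p-h^{1/2}\pi_1-h\pi_2\big|(s,t,x,y)\le Cn^{-3/2}\,T^{-d/2}\Big(1+\frac{|y-x|}{\sqrt T}\Big)^{-S}.
\]

The next theorem shows that both restrictions in (\ref{range}) are needed and that the weight is the best possible. In its examples $d=1$, $m=0$, and $q$ is bounded and independent of time. The moments do not depend on $x$, so the $\pi_j$ are the classical Edgeworth terms, which are Schwartz functions. We write $p_h(y)=p_h(0,1,0,y)$.

\head{Theorem 2.} \textit{Let $S\ge2$ and a noninteger $\gamma>0$ be given. Below, $\mathcal E_n$ stands for an arbitrary finite sum $\sum_jn^{-j/2}g_j$ with Schwartz functions $g_j$ that do not depend on $n$.}
\begin{description}
\item[(a)] \textit{There is a $q$ satisfying (A1)--(A3) such that $\liminf n^{\gamma/2}\sup_y|p_h-\mathcal E_n|>0$ for every $\mathcal E_n$.}
\item[(b)] \textit{There is a $q$ satisfying (A1)--(A3) such that $n^{\beta/2}\sup_y(1+|y|)^S|p_h-\mathcal E_n|\to\infty$ for every $\mathcal E_n$ and every $\beta>S-2$. Moreover, $\sup_y|y|^{S'}p_h(y)=\infty$ for all $n$ and $S'>S$.}
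\item[(c)] \textit{There is a $q$ satisfying the assumptions of KM, with $j_0=2$ in their condition (A3), such that $\liminf (n\log n)\sup_y|p_h-\mathcal E_n|>0$ for every $\mathcal E_n$.}
\end{description}

\head{Remark 1.} If $m=0$ and $q$ does not depend on $(t,x)$, we may take $\psi=q$ and any $\gamma$. For integer $S$ and $\beta=S-2$, Theorem 1 is then the classical theorem quoted in the introduction, with the same hypotheses.

\head{Remark 2.} Put $\mathcal F_i=\sum_{|\nu|=i+2}\chi_\nu(t,x)D_x^\nu/\nu!$. Let $L_\star^2$ be the square of $L$ computed with frozen coefficients, and let $L'$ be $L$ with its coefficients differentiated in time. Then $A_1=\mathcal F_1$ and $A_2=\mathcal F_2+\frac12\partial_t^2+L\partial_t+\frac12L_\star^2$. From $\partial_tv_0=-Lv_0$ and $\partial_t^2v_0=(L^2-L')v_0$ we get
\[
\pi_1=p\otimes\mathcal F_1p,\qquad
\pi_2=p\otimes\mathcal F_2p+p\otimes\mathcal F_1(p\otimes\mathcal F_1p)+\tfrac12\,p\otimes(L_\star^2-L^2-L')p .
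\]
This differs in two places from the formula in KM (we refer throughout to the arXiv version). First, the cumulants in $\mathcal F_2$ are evaluated there at $y$; Konakov, Mammen and Woerner (2014) already have $x$. Second, $L'$ is replaced there by $L'-\widetilde L'$, where $\widetilde L'$ is $L'$ frozen at $y$. The term $\widetilde L'$ has to be removed. Indeed, let $d=1$, $m=0$, $[s,t]=[0,1]$, and let $q(u,x,\cdot)$ be normal with variance $1+u$. Then $p_h$ is normal with variance $3/2-h/2$. Hence $\pi_2=-\frac14\partial_y^2p$, whereas the formula with $L'-\widetilde L'$ gives zero.

\head{Remark 3.} If $T\ge cn^{-\varkappa}$, the rate $n^{-3/2}$ is $O(h^{1+\delta})$ for some $\delta>0$ whenever $\varkappa<1/2$. Independent innovations with $\pi_3\ne0$ show that this fails for $\varkappa=1/2$.

Our conditions on $T$, on moments and on smoothness in $y$ are weaker than those of KM. In two respects we ask for more. The first is smoothness of $q$ in $x$. KM assume two derivatives of $q$, and three derivatives of its $j$-fold convolutions for $j\ge j_0$. By Theorem 2(c) this does not give a remainder $O(h^{1+\delta})$ when $j_0>1$. Konakov, Mammen and Woerner (2014) take $j_0=1$. With that reading, a homogeneous chain of KM satisfies our conditions for all $\gamma<3$. Its second order remainder is then $O(n^{-3/2+\epsilon})$ for every $\epsilon>0$, uniformly in $T$.

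The second is the joint regularity of the third moments in $(t,x)$. If they are only Lipschitz in $t$ with three bounded $x$-derivatives, interpolation gives (B1) for $\gamma<7/3$. The resulting remainder $O(n^{-7/6+\epsilon})$ is uniform in $T$, but it yields $O(h^{1+\delta})$ only for $\varkappa<1/6$. We do not claim that the time regularity in (B1) is minimal.

\head{Remark 4.} Suppose that a chain started at time $0$ is observed at the times $T,2T,\dots,NT$, where $T=nh\le1$. Let $\mathsf P_h$ be the joint law of the observations and $\mathsf Q_h$ the corresponding law of the diffusion. Let $\mathsf R_h$ be the signed measure built from the transition kernels $p+h^{1/2}\pi_1+h\pi_2$.

\head{Corollary 2.} \textit{Let $S>d$ and let $n$ be large.}
\begin{description}
\item[(a)] \textit{Under the assumptions of Corollary 1, $\|\mathsf P_h-\mathsf R_h\|_1\le\exp(CNn^{-3/2})-1$.}
\item[(b)] \textit{If $q$ is bounded and (A1), (A2), (B1) hold with $S\ge4$, $\gamma>2$ and $r=2$, then $\|\mathsf P_h-\mathsf Q_h\|_1\le C\sqrt{N/n}$.}
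\end{description}

Part (a) gives the range $n\gg N^{2/3}$ predicted in KM. Konakov, Mammen and Woerner (2014) showed that $\|\mathsf P_h-\mathsf Q_h\|_1\to0$ if $N/n\to0$, for homogeneous chains with $d=1$ and $T\ge cn^{-\varkappa}$, $\varkappa<1/5$. They also showed that the condition $N/n\to0$ is sharp. Part (b) removes these restrictions and adds a rate.

\section{The method of frozen chains.}

\subsection{Scaling and weighted norms.}

The chain $(X_{k,h}-x)/\sqrt T$ has step $1/n$, drift $\sqrt T\,m(s+Tu,x+\sqrt Tz)$ and innovation density $q(s+Tu,x+\sqrt Tz,\cdot)$ at time $u\in[0,1]$ and state $z$. Since $T\le1$, these data satisfy our conditions with the same $\psi$ and the same constants. By (\ref{Ai}), the solutions of (\ref{vj}) become $T^{j/2}v_j(s+Tu,x+\sqrt Tz)$. It is therefore enough to treat
\[
s=0,\qquad t=1,\qquad x=0,\qquad h=1/n ,
\]
provided that all estimates are uniform over the model. Accordingly, constants $C,c>0$ and the meaning of ``$n$ large'' depend only on $d$, $\psi$, the constants in our conditions and the exponents involved. We always take $n$ large. Put $\eps=\sqrt h$, $t_k=kh$, $m_k=m(t_k,\cdot)$, $q_k=q(t_k,\cdot,\cdot)$ and, from now on, $\delta=\min(1,\gamma)$.

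Let $W(z)=(1+|z|)^S$ and
\[
\|u\|_W=\sup W|u|,\qquad \|f\|_*=\int|f|/W,\qquad \langle u,f\rangle=\int uf .
\]
We have $W(z+z')\le W(z)W(z')$. So in both norms a translation by $z$ costs at most a factor $W(z)$, and convolution with a function $g$ costs at most $\int|g|W$.

Fix an even Schwartz function $\varphi$ with $0\le\widehat\varphi\le1$, $\widehat\varphi(\theta)=1$ for $|\theta|\le1$ and $\widehat\varphi(\theta)=0$ for $|\theta|\ge2$. Let $\Pi_\lambda$ be convolution with $\varphi_\lambda=\lambda^d\varphi(\lambda\,\cdot)$. The letters $\lambda,\mu$ denote numbers in $\{1,2,4,\dots\}$, and $\Lambda$ is the one with $1/2<\eps\Lambda\le1$. Put $\Delta_1=\Pi_1$ and $\Delta_\lambda=\Pi_\lambda-\Pi_{\lambda/2}$ for $\lambda\ge2$. For $b\ge0$ and real $\rho$ define
\[
[u]_b=\|u\|_W+\max_{\lambda\le\Lambda}\lambda^b\|u-\Pi_\lambda u\|_W,\qquad
\|f\|_{(\rho)}=\sup_\lambda\lambda^\rho\|\Delta_\lambda f\|_* .
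\]
The first norm measures H\"older smoothness at scales larger than $\eps$. The second is a weighted Besov norm. For $\lambda\le16\Lambda$,
\begin{equation}\label{blocks}
\|u-\Pi_{\lambda/16}u\|_W+\|\Delta_\lambda u\|_W\le C\lambda^{-b}[u]_b .
\end{equation}
By the spectrum of a function we mean the support of its Fourier transform. We use four standard facts.

\begin{description}
\item[(N1)] $\|\zeta-\Pi_{\lambda/16}\zeta\|_\infty\le C\lambda^{-a}\|\zeta\|_{C^a}$, because the moments of $\varphi$ of positive order vanish.
\item[(N2)] Let $V$ have spectrum in $|\theta|\le2\lambda$. Then $\partial_iV=(\partial_i\varphi_{2\lambda})*V$, so each derivative costs a factor $C\lambda$ in the norms above and in $L^2$ and $L^\infty$. If $V$ is bounded, it is the sum of its Taylor series.
\item[(N3)] With $\Pi'=\Pi_{\lambda/16}$, the product $\zeta u$ differs from $\zeta(u-\Pi'u)+(\zeta-\Pi'\zeta)\Pi'u$ by the function $\Pi'\zeta\cdot\Pi'u$, whose spectrum lies in $|\theta|\le\lambda/4$.
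\item[(N4)] For integrable $u$ and bounded $f$, $|\langle u,f\rangle|\le\sum_\lambda\sum_{\lambda/2\le\mu\le2\lambda}\|\Delta_\mu u\|_W\|\Delta_\lambda f\|_*$.
\end{description}

\subsection{Smoothing for Markov chains.}

Let $P_kf(z)=\int f(z+hm_k(z)+\eps w)\,q_k(z,w)\,dw$ and $P_{l,k}=P_l\cdots P_{k-1}$. The map $z\mapsto z+hm_k(z)$ is bi-Lipschitz. Its inverse has the form $G_k(y)=y+h\bar m_k(y)$ with $\|\bar m_k\|_{C^\gamma}\le C$. Let $\mathcal J_k$ be the Jacobian determinant of $G_k$. Then $(\mathcal J_k-1)/h$ is bounded in $C^{\gamma-1}$ if $\gamma>1$, and it has a bounded version if $\gamma<1$. With $E_ku=\mathcal J_k\cdot(u\circ G_k)$, a change of variables gives the adjoint operator
\begin{equation}\label{adj}
P_k^*u(y)=\int u(z)\,p_h(t_k,t_{k+1},z,y)\,dz=\int E_k\big(q_k(\cdot,w)u\big)(y-\eps w)\,dw .
\end{equation}

\head{Lemma 1.} \textit{For $0\le b\le\gamma$ we have $[\zeta u]_b\le C\|\zeta\|_{C^\gamma}[u]_b$ and $[P_k^*u]_b\le C[u]_b$.}

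\pf{Lemma 1} The first bound follows from (N3), (N1) and (\ref{blocks}). It uses $\zeta$ only through $\|\zeta\|_\infty$ and $\max_{\lambda\le\Lambda}\lambda^\gamma\|\zeta-\Pi_{\lambda/16}\zeta\|_\infty$. Since $h\Lambda\le1$, both quantities are bounded for $\zeta=\mathcal J_k$. Next, by (N2),
\begin{equation}\label{series}
V\circ G_k=\sum_\kappa\frac{h^{|\kappa|}}{\kappa!}\,\bar m_k^\kappa\,D^\kappa V
\end{equation}
for $V=\Pi_\Lambda u$. The term with index $\kappa$ has norm $[\,\cdot\,]_b$ at most $C(Ch\Lambda)^{|\kappa|}[u]_b/\kappa!$. Also,
\[
[(u-\Pi_\Lambda u)\circ G_k]_b\le C\Lambda^b\|u-\Pi_\Lambda u\|_W\le C[u]_b .
\]
Hence $[E_ku]_b\le C[u]_b$, and (\ref{adj}) gives $[P_k^*u]_b\le C[u]_b\int\psi W$. \hfill$\square$

\medskip
For a fixed point $y$ we introduce the frozen operators, which have no drift, and a norm localized at $y$:
\[
\widetilde P_if(z)=\int f(z+\eps w)\,q_i(y,w)\,dw,\qquad |V|_\lambda=\int|V(z)|\,W(\lambda(z-y))\,dz .
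\]

\head{Lemma 2.} \textit{The characteristic function of $q(t,x,\cdot)$ satisfies $|\widehat q(\theta)|\le\exp(-c\min(1,|\theta|^2))$. In particular, $\sigma$ is uniformly positive definite. Furthermore, let $2\le\lambda\le\Lambda$, $V_k=(\varphi_\lambda-\varphi_{\lambda/2})(\cdot-y)$ and $V_i=\widetilde P_iV_{i+1}$ for $i<k$. Then}
\[
|V_i|_\lambda\le C\exp(-c\lambda^2(t_k-t_i)).
\]

\pf{Lemma 2} Let $\theta\neq0$. For some real $\theta_0$ we have $1-|\widehat q(\theta)|=\int(1-\cos(\theta\cdot w-\theta_0))\,q(t,x,w)\,dw$. Choose $R$ with $\int_{|w|>R}\psi\le1/4$. Consider the points $|w|\le R$ for which $\theta\cdot w-\theta_0$ is within $c_1\min(1,|\theta|)$ of $2\pi\mathbb Z$. They form a set of Lebesgue measure at most $C_Rc_1$. For small $c_1$ the integral of $\psi$ over any such set is at most $1/4$. Thus $1-|\widehat q(\theta)|\ge\frac12(1-\cos(c_1\min(1,|\theta|)))$. This proves the first claim, and $\theta\to0$ gives the second.

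For a block of $j$ indices $i$, let $\mathcal L$ be the law of $-\lambda\eps\sum_i\widetilde\xi_i$, where the $\widetilde\xi_i$ are independent with densities $q_i(y,\cdot)$. Put $\tau=\lambda^2hj$. Let $\Psi$ be a fixed Schwartz function with spectrum in $1/4\le|\theta|\le4$. Burkholder's inequality and the first claim give
\[
\int|\Psi*\mathcal L|\,W\le C(1+\tau)^{S/2},\qquad \|\Psi*\mathcal L\|_2\le Ce^{-c\tau}.
\]
Therefore $\|\Psi*\mathcal L\|_1\le CR^{d/2}e^{-c\tau}+CR^{-S}(1+\tau)^{S/2}$ for all $R\ge1$. The choice $R=e^{c\tau/d}$ shows that $\|\Psi*\mathcal L\|_1$ decays exponentially in $\tau$.

Now $|V_i|_\lambda=\int|\Psi_1*\mathcal L|\,W$, with $\Psi_1=\varphi-\varphi_{1/2}$ and the block $i,\dots,k-1$. Choose $\Psi_2$ as above with $\Psi_1*\Psi_2=\Psi_1$, and cut the block into two nearly equal parts. Then $\Psi_1*\mathcal L=(\Psi_1*\mathcal L_1)*(\Psi_2*\mathcal L_2)$. By $W(z+z')\le C(W(z)+W(z'))$ the weight falls on one factor at a time. That factor grows polynomially, while the other decays exponentially in $L^1$. \hfill$\square$

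\medskip
Above the frequency $\Lambda$ the drift is not a small perturbation, since $q$ may be rough in the jump variable. There we use a contraction property.

\head{Lemma 3.} \textit{There is an integer $N_0$ such that $\|(1-\Pi_\Lambda)P^*_{k,k+N_0}g\|_W\le\frac12\|g\|_W$ for large $n$ and all $k\le n-N_0$.}

\pf{Lemma 3} We write the proof for $k=0$ and a block of $N$ steps. Fix $y$. Since $W(y)/W(z)\le W(z-y)$, it is enough to show that $B=(1-\Pi_\Lambda)P^*_{0,N}g(y)$ satisfies $|B|\le1/2$ whenever $|g(z)|\le W(z-y)$. Let $\mathfrak m$ be the unit mass at $0$ minus $\varphi_{\eps\Lambda}(w)\,dw$. By (\ref{adj}),
\[
B=\int g(z_0)\,\mathcal J\prod_{i<N}q_i(z_i,w_i)\;dw_0\cdots dw_{N-1}\,\mathfrak m(dw_N),
\]
where $z_N=y-\eps w_N$, $z_i=G_i(z_{i+1}-\eps w_i)$, and $\mathcal J$ is the product of the Jacobians. Put $Z=\sum_{i\le N}(1+|w_i|)$. For $n$ large, depending on $N$, we have $\mathcal J\le2$, $|z_i-y|\le\eps Z$ and $|g(z_0)|\le(1+\eps Z)^S$. We modify the integral three times.

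First, replace each $q_i(z_i,w_i)$ by $q_i(y,w_i)$. As $(1+\eps Z)^S\min(1,\eps Z)^\delta\le C\eps^\delta Z^S$, the error is at most $C_N\eps^\delta$ by (A2). Second, replace $g$ by its restriction $g'$ to $|z-y|\le\eps N^2$. This affects only the set $Z>N^2$. By Markov's inequality and $(1+\eps Z)^S\le1+C\eps Z^S$, the error is at most $C/N+C_N\eps$. Third, restrict $w_{N-1}$ to the set $\{\psi\le N\}$. Since $|g'|\le2$ for large $n$, the error is at most $C\int_{\psi>N}\psi$.

The modified integral equals
\[
B'=\big(K*E_{N-1}\mathcal Q_{N-2}E_{N-2}\cdots\mathcal Q_0E_0\,g'\big)(y).
\]
Here $\mathcal Q_i$ is convolution with $\eps^{-d}q_i(y,\cdot/\eps)$, and $K$ is $1-\Pi_\Lambda$ applied to the truncated last kernel. Thus $\|K\|_2\le N^{1/2}\eps^{-d/2}$, and $\widehat K$ vanishes for $|\theta|\le\Lambda$. Let $\mathcal H$ be the orthogonal projection of $L^2$ onto the frequencies $|\theta|>\Lambda$. Lemma 2 gives $\|\mathcal H\mathcal Q_iu\|_2\le e^{-c}\|\mathcal Hu\|_2$. The norm of $E_i$ on $L^2$ is at most $1+Ch$, and (\ref{series}) gives $\|E_iV-V\|_2\le C\eps\|V\|_2$ if $\mathcal HV=0$. Hence
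\[
\|\mathcal HE_iu\|_2\le\|\mathcal Hu\|_2+C\eps\|u\|_2 .
\]
Since $\|g'\|_2\le C(\eps N^2)^{d/2}$, the Cauchy--Schwarz inequality yields $|B'|\le CN^{d+1/2}e^{-cN}+C_N\eps$. We choose first $N=N_0$ and then $n$ large. \hfill$\square$

\head{Lemma 4.} \textit{For $0\le b\le\gamma$ and $0\le l\le k\le n$,}
\begin{equation}\label{smooth}
[P^*_{l,k}g]_b\le C[g]_b,\qquad [P^*_{l,k}g]_b\le C(t_k-t_l+h)^{-b/2}\|g\|_W .
\end{equation}
\textit{These bounds do not use (A3). If (A3) holds, then $[p_h(0,t_k,0,\cdot)]_\gamma\le C$ for $n/2\le k\le n$.}

\pf{Lemma 4} Put $u_k=P^*_{l,k}g$, where $\|g\|_W<\infty$. By Lemma 1 all norms below are finite. Let $0<b\le\gamma$, $b_0\in\{0,b\}$ and $b'=(b-\delta)_+$. The main step is the inequality
\begin{equation}\label{rec}
[u_k]_b\le CM_k,\qquad M_k=(t_k-t_l+h)^{-(b-b_0)/2}[u_l]_{b_0}+\max_{l\le i\le k}[u_i]_{b'} .
\end{equation}

\step{Frequencies below $\Lambda$.} Fix $y$ and $2\le\lambda\le\Lambda$, and let $V$ have spectrum in $\lambda/2\le|\theta|\le2\lambda$. By (N3),
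\[
\langle\zeta u,V\rangle=\langle\zeta(u-\Pi'u),V\rangle+\langle(\zeta-\Pi'\zeta)\Pi'u,V\rangle .
\]
It follows that
\begin{equation}\label{pair1}
W(y)|\langle\zeta u,V\rangle|\le C\|\zeta\|_{C^\gamma}\lambda^{-a}[u]_a|V|_\lambda,\qquad0\le a\le\gamma .
\end{equation}
If $\zeta(y)=0$, then $|\zeta(z)|\le C\|\zeta\|_{C^\gamma}\min(1,|z-y|)^\delta$. Since $\min(1,|z|)^\delta W(z)\le C\lambda^{-\delta}W(\lambda z)$, the first term gains a factor $\lambda^{-\delta}$, and
\begin{equation}\label{pair2}
W(y)|\langle\zeta u,V\rangle|\le C\|\zeta\|_{C^\gamma}\lambda^{-b}[u]_{b'}|V|_\lambda .
\end{equation}
Put $\mathcal R_wV=V(\cdot+\eps w)-V-\eps w\cdot\nabla V$. Then $|\mathcal R_wV|_\lambda\le Ch\lambda^2W(w)|V|_\lambda$. For $\lambda\eps|w|\le1$ this follows from Taylor's formula and the identity in (N2). Otherwise each of the three terms is bounded by $C(\lambda\eps|w|)^S|V|_\lambda$, and we use $\lambda\eps\le1$. By (A1) and (N2),
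\begin{equation}\label{diff}
\begin{split}
(P_i-\widetilde P_i)V(z)={}&\int\big(q_i(z,w)-q_i(y,w)\big)\,\mathcal R_wV(z)\,dw\\
&+\sum_{|\kappa|\ge1}\frac{h^{|\kappa|}}{\kappa!}\int m_i(z)^\kappa q_i(z,w)\,D^\kappa V(z+\eps w)\,dw .
\end{split}
\end{equation}
We apply (\ref{pair2}) to the first line and (\ref{pair1}) with $a=b'$ to the second. The result is
\[
W(y)|\langle u,(P_i-\widetilde P_i)V\rangle|\le C\big(h\lambda^{2-b}+h\lambda^{1-b'}\big)[u]_{b'}|V|_\lambda\le Ch\lambda^{2-b}[u]_{b'}|V|_\lambda .
\]
With the functions $V_i$ of Lemma 2,
\[
\Delta_\lambda u_k(y)=\langle u_l,V_l\rangle+\sum_{i=l}^{k-1}\langle u_i,(P_i-\widetilde P_i)V_{i+1}\rangle .
\]
By (\ref{pair1}) and Lemma 2, $W(y)|\langle u_l,V_l\rangle|\le C\lambda^{-b_0}e^{-c\lambda^2(t_k-t_l+h)}[u_l]_{b_0}$. Lemma 2 also gives $\sum_ih\lambda^2|V_{i+1}|_\lambda\le C$. Hence
\begin{equation}\label{low}
\lambda^b\|\Delta_\lambda u_k\|_W\le CM_k,\qquad\lambda\le\Lambda ,
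\end{equation}
the case $\lambda=1$ being trivial.

\step{Frequencies above $\Lambda$.} We have $(1-\Pi_\lambda)\Pi_\Lambda=(1-\Pi_\lambda)\sum_{\lambda\le\mu\le\Lambda}\Delta_\mu$. So (\ref{low}) gives $[\Pi_\Lambda u_k]_b\le CM_k$. Put $e_k=\Lambda^b\|u_k-\Pi_\Lambda u_k\|_W$. Split $u_{k-N_0}$ into $\Pi_\Lambda u_{k-N_0}$ and the rest. Lemmas 1 and 3 then yield
\[
e_k\le\tfrac12e_{k-N_0}+CM_{k-N_0},\qquad k\ge l+N_0 .
\]
For $k<l+N_0$, Lemma 1 gives $e_k\le C\Lambda^{b-b_0}[u_l]_{b_0}\le CM_k$. Since $M_{k-j}\le(1+j)^{b/2}M_k$, iteration shows that $e_k\le CM_k$. Together with (\ref{low}) this proves (\ref{rec}).

\step{Proof of (\ref{smooth}).} Consider first $b=0$. By positivity it is enough to bound $\bar u_k=\max_{l\le i\le k}\|u_i\|_W$ for $g=1/W$. Here $[g]_\delta\le C$, so (\ref{rec}) with $b=b_0=\delta$ gives
\[
\|u_k-\Pi_\lambda u_k\|_W\le C\lambda^{-\delta}(1+\bar u_k).
\]
Fix $\lambda$ so large that the last factor $C\lambda^{-\delta}$ is at most $1/2$, and let $V=\varphi_\lambda(\cdot-y)$. Formula (\ref{diff}) without the term $q_i(y,w)$ represents $P_iV-V$. It shows that $\|P_iV-V\|_*\le Ch/W(y)$. Hence $\|\Pi_\lambda u_k\|_W\le C+Ch\sum_{l\le i<k}\bar u_i$. Adding the two bounds, we get $\bar u_k\le C+Ch\sum_{l\le i<k}\bar u_i$, and Gronwall's lemma gives $\bar u_k\le C$.

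Now suppose that (\ref{smooth}) holds for $b'$. The first bound for $b$ follows from (\ref{rec}) with $b_0=b$. The second follows from (\ref{rec}) with $b_0=0$ and with $l$ replaced by $\lceil(l+k)/2\rceil$. Every $b\le\gamma$ is reached in finitely many steps.

\step{Proof of the last claim.} Let now $u_k=p_h(0,t_k,0,\cdot)$. Burkholder's inequality gives
\begin{equation}\label{mom}
\mathbf E\,W(X_{k,h})\le C,\qquad 0\le k\le n .
\end{equation}
In $u_{2k_0}(y)=\int u_{k_0}(z)\,p_h(t_{k_0},t_{2k_0},z,y)\,dz$ both factors are at most $C\eps^{-d}$. By (\ref{adj}), the integral of the second factor against $W(y-z)\,dz$ is bounded. With (\ref{mom}) and $W(y)\le C(W(z)+W(y-z))$ this gives $\|u_{2k_0}\|_W\le C\eps^{-d}$. By (\ref{smooth}), the numbers $a_k=t_k^{d/2}\|u_k\|_W$ therefore satisfy $a_k\le Ck^{d/2}$ for $k\ge2k_0$.

Let $R\ge1$ and $k\ge\max(16R^2,4k_0)$. Choose $\lambda$ with $R\le\lambda\sqrt{t_k}<2R$, so that $\lambda\le\Lambda$. By (\ref{mom}), $\|\Pi_\lambda u_k\|_W\le C\lambda^d$. By (\ref{smooth}), $\|u_k-\Pi_\lambda u_k\|_W\le CR^{-\gamma}\|u_{\lfloor k/2\rfloor}\|_W$. Thus
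\[
a_k\le CR^d+CR^{-\gamma}a_{\lfloor k/2\rfloor}.
\]
A large fixed $R$ gives $a_k\le C$ for all $k\ge2k_0$. It remains to apply (\ref{smooth}) with $l=\lfloor n/4\rfloor$. \hfill$\square$

\subsection{Smoothing for diffusions.}

Write $U_{t,t'}f(z)=\int p(t,t',z,y)f(y)\,dy$. The operator $L$ is uniformly elliptic with coefficients in $H^\gamma$. We use the following results from Chapter IV of Ladyzhenskaya, Solonnikov and Ural'ceva (1968), see Theorems 5.1 and 10.1 and Sections 13 and 14 there. Let $a\in(0,\gamma]$ be noninteger and $0\le t<t'\le1$.

\begin{description}
\item[(P1)] For $F\in H^a$ and $f\in C^{a+2}$, the problem $A_0v=-F$, $v(1)=f$ has a unique solution in $H^{a+2}$. It depends continuously on $(F,f)$, and $v(t)=U_{t,1}f+\int_t^1U_{t,u}F(u)\,du$.
\item[(P2)] The $H^{a+2}$ norm of this solution on $[0,t]\times B(z,2)$ is at most $C(t'-t)$ times the sum of the $H^a$ norm of $F$ and the supremum of $|v|$ on $[0,t']\times B(z,3)$. Here $B(z,R)$ is the ball with center $z$ and radius $R$, and $C(t'-t)$ is a constant depending on $t'-t$.
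\item[(P3)] $|D_z^\nu p(t,t',z,y)|\le C(t'-t)^{-(d+|\nu|)/2}\exp(-c|y-z|^2/(t'-t))$ for $|\nu|\le2$.
\end{description}

Estimates in norms of negative order are inherited from the chain.

\head{Lemma 5.} \textit{Let $-\gamma<\rho<0$, $\tau=t'-t>0$, and let $f$ be bounded. Then}
\[
\|\Delta_\mu U_{t,t'}f\|_*\le C\mu^{-\rho}(1+\mu^2\tau)^{\rho/2-1}\|f\|_{(\rho)},\qquad
|U_{t,t'}f(z)|\le C\tau^{(\rho-d)/2}\,W(z)\|f\|_{(\rho)} .
\]

\pf{Lemma 5} Write $U=U_{t,t'}$ and let $n\to\infty$ with $t_l\to t$ and $t_k\to t'$. The chain converges weakly to the diffusion, see Section 11.2 of Stroock and Varadhan (1979); the Lindeberg condition follows from (A2). For a Schwartz function $g$, dominated convergence then gives $\Delta_\lambda P^*_{l,k}g\to\Delta_\lambda U^*g$ pointwise. Since $[\Delta_\mu g]_\gamma\le C\mu^\gamma\|g\|_W$, we get from (\ref{blocks}) and (\ref{smooth})
\[
\|\Delta_\lambda U^*g\|_W\le C\min\big(1,(\lambda^2\tau)^{-\gamma/2}\big)\|g\|_W,\qquad
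\|\Delta_\lambda U^*\Delta_\mu g\|_W\le C\min\big(1,(\mu/\lambda)^\gamma\big)\|g\|_W .
\]
Insert these bounds into (N4) and take the supremum over $\|g\|_W\le1$. This gives
\[
\|Uf\|_*\le C\tau^{\rho/2}\|f\|_{(\rho)},\qquad\|\Delta_\mu Uf\|_*\le C\mu^{-\rho}\|f\|_{(\rho)} .
\]
The second inequality proves the first claim when $\mu^2\tau\le1$. For the rest, cut $[t,t']$ at its midpoint. Use the first inequality on the later half and (P3) on the earlier half. We obtain the pointwise claim, and also $\|\nabla^2Uf\|_*\le C\tau^{\rho/2-1}\|f\|_{(\rho)}$. Finally, $\|\Delta_\mu Uf\|_*\le C\mu^{-2}\|\nabla^2Uf\|_*$ for $\mu\ge2$. \hfill$\square$

\section{Some technical tools.}

In this section and the next, $\alpha$ and $b$ are fixed numbers with
\[
\beta<\alpha<b<\min(\gamma,r+1).
\]
By Lemma 4 the density of the chain can absorb $b$ derivatives. We therefore measure the smoothness of the functions $v_j$ relative to the norm $\|\cdot\|_{(-b)}$.

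\subsection{Time regularity in norms of negative order.}

Let $v$ be defined on $I\times\R^d$, where $I\subset[0,1]$ is an interval. For an integer $\vartheta\ge0$, the symbol $\cD^\vartheta v$ stands for any of the functions $\partial_t^\vartheta v(t,\cdot)$, $t\in I$. For noninteger $\vartheta>0$ with integer part $l$, it stands for any of the quotients
\[
\big(\partial_t^lv(t,\cdot)-\partial_t^lv(t',\cdot)\big)/|t-t'|^{\vartheta-l},\qquad t\ne t'\in I .
\]
For $a\ge0$ put
\[
\|v\|_{a,I}=\sup\big\{\|\cD^\vartheta v\|_{(a-b-2\vartheta)}:\ 0\le\vartheta\le a/2\big\}.
\]
We use this norm only for $v\in H^{a'}$ with some $a'>a$, so all derivatives exist classically. By (N2),
\begin{equation}\label{der}
\|\partial_t^lD^\nu v\|_{a,I}\le C\|v\|_{a'',I}\qquad\text{if }a''\ge a+2l+|\nu| .
\end{equation}

\head{Lemma 6.} \textit{The following bounds hold uniformly in $I$.}
\begin{description}
\item[(a)] \textit{If $\zeta$ is a coefficient of $A_i$ and $0\le a<b-i$, then $\|\zeta v\|_{a,I}\le C\|v\|_{a,I}$.}
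\item[(b)] \textit{If $0\le a<b$ and $A_0v=-F$, then $\|v\|_{a+2,I}\le C\sup_{t\in I}\|v(t)\|_{(a+2-b)}+C\|F\|_{a,I}$.}
\item[(c)] \textit{Let $a>0$ be noninteger with $\lfloor a\rfloor\le S$. Let $t,t+h\in I$ and $\ell=\eps(1+|w|)$. Then}
\[
\Big\|v(t+h,\cdot+\eps w)-\sum_{2l+|\nu|<a}\frac{\eps^{2l+|\nu|}w^\nu}{l!\,\nu!}\,\partial_t^lD^\nu v(t)\Big\|_{(-b)}
\le C\|v\|_{a,I}\times\begin{cases}\ell^a,&\ell\le1,\\ \ell^S,&\ell>1.\end{cases}
\]
\end{description}

\pf{Lemma 6} (a) A function $\zeta'\in H^{\gamma-i}$ satisfies $\|\Delta_\lambda\cD^\vartheta\zeta'\|_\infty\le C\lambda^{2\vartheta-\gamma+i}$ for $2\vartheta\le\gamma-i$. This is clear for integer $\vartheta$ and for $2\vartheta=\gamma-i$, and it follows for the other values by taking geometric means. By (B1) it applies to the $x$-derivatives of $\zeta$ up to order $i$. Hence
\[
\|\Delta_\lambda\cD^\vartheta\zeta\|_\infty\le C\lambda^{2\vartheta-\gamma},\qquad2\vartheta\le a .
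\]
By Leibniz' rule, $\cD^\vartheta(\zeta v)$ is a finite sum of products $\zeta_1f$ with $\zeta_1=\cD^{\vartheta_1}\zeta$, $f=\cD^{\vartheta_2}v$ and $\vartheta_1+\vartheta_2=\vartheta$. Put $\gamma_1=\gamma-2\vartheta_1$ and $\rho=a-b-2\vartheta_2$. Then $\rho\le a-b<0$ and $\rho+\gamma_1\ge\gamma-b>0$. For $\lambda\ge16\mu$ we may replace $\zeta_1$ by $\zeta_1-\Pi_{\lambda/16}\zeta_1$ in $\Delta_\mu(\zeta_1\Delta_\lambda f)$. Thus
\[
\|\Delta_\mu(\zeta_1f)\|_*\le C\Big(\sum_{\lambda<16\mu}\lambda^{-\rho}+\sum_{\lambda\ge16\mu}\lambda^{-\rho-\gamma_1}\Big)\|f\|_{(\rho)}\le C\mu^{-\rho}\|f\|_{(\rho)} .
\]
As $\rho\ge a-b-2\vartheta$, this proves (a). Note that the bound for $\cD^\vartheta(\zeta v)$ involves only orders $\vartheta_2\le\vartheta$.

(b) Suppose that the required bound for $\cD^\vartheta v$ is known for all $\vartheta\le l$, where $l\le a/2$ is an integer. For $l=0$ this is trivial. By the equation $\partial_tv=-Lv-F$ and the last observation, the bound then holds for $1\le\vartheta\le l+1$. The orders $0<\vartheta<1$ follow from $\vartheta=0$ and $\vartheta=1$ by geometric means. By induction we reach $\lfloor a/2\rfloor+1$. One more use of the equation gives all $\vartheta\le a/2+1$.

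(c) If $\ell>1$, bound each term separately. Let $\ell\le1$. Expansion in time leaves a remainder of norm at most $Ch^{a/2}\|v\|_{a,I}$. Next expand $f=\partial_t^lv(t)$ in space, keeping the orders below $a_1=a-2l$. By (N2), the remainder for $\Delta_\lambda f$ has norm $\|\cdot\|_*$ at most
\[
C\min\big((\lambda\ell)^{\lfloor a_1\rfloor},(\lambda\ell)^{\lfloor a_1\rfloor+1}\big)\|\Delta_\lambda f\|_*\le C(\lambda\ell)^{a_1}\lambda^{b-a_1}\|v\|_{a,I}.
\]
Multiplication by $h^l\le\ell^{2l}$ gives the claim. \hfill$\square$

\subsection{Bounds on the correction terms.}

\head{Lemma 7.} \textit{Let $0\le a<b$, and let either $\eta=1$ or $0<\eta<\min(1,(b-a)/2)$. Let $v_j$ solve (\ref{vj}) on $[0,1]$, and put $K=\|f\|_{(a-b+2\eta)}$. Then for all integers $0\le j\le a$}
\begin{equation}\label{vneg}
\|v_j\|_{a+2-j,[0,t]}\le CK(1-t)^{\eta-1},\qquad0<t<1 ,
\end{equation}
\textit{and $t=1$ is allowed if $\eta=1$. Moreover, for all $z$,}
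\begin{equation}\label{vloc}
\|v_j\|_{H^{\gamma+2-j}([0,2/3]\times B(z,2))}\le CK\,W(z).
\end{equation}

\pf{Lemma 7} Suppose that $-\gamma<\rho<0$ and $\|F(u)\|_{(\rho)}\le(1-u)^{\eta-1}$ for all $u$. By Lemma 5,
\begin{equation}\label{maxreg}
\Big\|\Delta_\mu\int_t^1U_{t,u}F(u)\,du\Big\|_*\le C\mu^{-\rho}\int_t^1\frac{(1-u)^{\eta-1}\,du}{(1+\mu^2(u-t))^{1-\rho/2}}\le C\mu^{-\rho-2}(1-t)^{\eta-1}.
\end{equation}
For the last step, split the integral at $(1+t)/2$ and use $1-\rho/2>1$ and $\eta>0$.

Let $j=0$. If $\eta<1$, Lemma 5 with $\rho=a-b+2\eta$ gives $\|v_0(t)\|_{(a+2-b)}\le CK(1-t)^{\eta-1}$. If $\eta=1$, write $v_0(t)=f+\int_t^1U_{t,u}(Lf)(u)\,du$. By Lemma 6(a), $\|(Lf)(u)\|_{(a-b)}\le CK$, so (\ref{maxreg}) gives the same bound. Lemma 6(b) now yields (\ref{vneg}) for $j=0$.

Let $j\ge1$ and $F_j=\sum_{i=1}^jA_iv_{j-i}$. By induction, (\ref{der}) and Lemma 6(a),
\[
\|F_j\|_{a-j,[0,t]}\le CK(1-t)^{\eta-1}.
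\]
Apply (\ref{maxreg}) with $\rho=a-j-b$, and then Lemma 6(b) with $a-j$ in place of $a$. This proves (\ref{vneg}).

For (\ref{vloc}) choose times $1>s_{-1}>s_0>\dots>s_r>2/3$. We prove the bound for $v_j$ on $[0,s_j]$ by induction, with $F_0=0$. For $t\le s_{j-1}$,
\[
v_j(t)=U_{t,s_{j-1}}v_j(s_{j-1})+\int_t^{s_{j-1}}U_{t,u}F_j(u)\,du .
\]
By (\ref{vneg}), $\|v_j(s_{j-1})\|_{(-b)}\le CK$. By induction, the $H^{\gamma-j}$ norm of $F_j$ on $[0,s_{j-1}]\times B(z,3)$ is at most $CKW(z)$. Lemma 5 and (P3) therefore give $|v_j(t,z)|\le CKW(z)$ for $t\le(s_j+s_{j-1})/2$. An application of (P2) completes the induction step. \hfill$\square$

\section{Proof of Theorem 1.}

We keep the normalization of Section 3.1 and write $u_k=p_h(0,t_k,0,\cdot)$ and $\pi_j=\pi_j(0,1,0,\cdot)$. Put $\eta=(b-\alpha)/4$.

\step{Regularity of the terms $\pi_j$.} Let $f$ be the kernel of $\Delta_\lambda$ centered at $y$. Then $\|f\|_{(\rho)}\le C\lambda^\rho/W(y)$ and $\Delta_\lambda\pi_j(y)=v_j(0,0)$. From (\ref{vloc}) with $a=j$ we get $\|\Delta_\lambda\pi_j\|_W\le C\lambda^{j-b+2\eta}\le C\lambda^{j-\alpha}$. Since $j\le r<\alpha$, these bounds are summable. So $\pi_j$ is a continuous function, and
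\begin{equation}\label{pireg}
\|\pi_j\|_W\le C,\qquad\eps^j\|\pi_j-\Pi_{2\Lambda}\pi_j\|_W\le C\eps^\alpha .
\end{equation}
This proves (\ref{pibound}) without using (A3). If (\ref{main}) holds, its left side is finite for some $n=k_0$, and then (\ref{pibound}) implies (A3). From now on we assume (A3).

\step{Reduction to a smooth test function.} Let $\Theta(\ell)=\ell^{\alpha+2}$ for $\ell\le1$ and $\Theta(\ell)=\ell^S$ for $\ell>1$. Put
\[
\omega_n=n\int\Theta\big(\eps(1+|w|)\big)\,\psi(w)\,dw .
\]
Then $\omega_n\ge\eps^\alpha$. The function $\eps^{-\beta-2}\Theta(\eps(1+|w|))$ is bounded by $W(w)$ and tends to zero pointwise. Hence $\omega_n=o(n^{-\beta/2})$, and it is enough to prove
\begin{equation}\label{goal}
\Big\|u_n-\sum_{j=0}^r\eps^j\pi_j\Big\|_W\le C\omega_n .
\end{equation}
Fix $y$ and let $v_j$ solve (\ref{vj}) with $f=W(y)\,\varphi_{2\Lambda}(\cdot-y)$. Put
\[
v=\sum_{j=0}^r\eps^jv_j,\qquad V_j=\Pi_\Lambda v_j,\qquad V=\Pi_\Lambda v .
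\]
Then $\langle u_n,V(1)\rangle=W(y)\,\Pi_\Lambda u_n(y)$ and $v(0,0)=W(y)\sum_j\eps^j\,\Pi_{2\Lambda}\pi_j(y)$. By Lemma 4, $\|u_n-\Pi_\Lambda u_n\|_W\le C\eps^\gamma$. In view of (\ref{pireg}), claim (\ref{goal}) follows from
\begin{equation}\label{goal2}
|\langle u_n,V(1)\rangle-v(0,0)|\le C\omega_n .
\end{equation}
With $n_1=\lceil n/2\rceil$, the difference in (\ref{goal2}) equals $T_1+T_2+T_3$, where
\begin{align*}
T_1&=\sum_{k<n_1}\mathbf E\,\big(P_kv(t_{k+1})-v(t_k)\big)(X_{k,h}),\\
T_2&=\langle u_{n_1},V(t_{n_1})-v(t_{n_1})\rangle,\\
T_3&=\sum_{n_1\le k<n}\langle u_k,P_kV(t_{k+1})-V(t_k)\rangle .
\end{align*}
We apply Lemma 7 with $a=\alpha$. For our test function,
\begin{equation}\label{fnorm}
\|f\|_{(\alpha-b+2\eta)}\le C\|f\|_*\le C,\qquad\|f\|_{(\alpha-b+2)}\le C\Lambda^{\alpha-b+2}\le Ch^{\eta-1}.
\end{equation}
In particular, (\ref{vloc}) holds with $K\le C$.

\step{Treatment of the term $T_1$.} Let $k<n_1$ and $\ell=\eps(1+|w|)$. We claim that
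\[
\eps^j\Big|v_j\big(t_{k+1},z+hm_k(z)+\eps w\big)-\sum\frac{\eps^{2l+2|\kappa|+|\nu|}\,m_k(z)^\kappa w^\nu}{l!\,\kappa!\,\nu!}\,\partial_t^lD^{\kappa+\nu}v_j(t_k,z)\Big|\le C\,W(z)\Theta(\ell),
\]
where the sum extends over $2l+2|\kappa|+|\nu|\le r+2-j$. For $\ell\le1$, Taylor's formula and (\ref{vloc}) leave a remainder $CW(z)\ell^{\alpha+2-j}$. The monomials of the Taylor polynomial that we have omitted are bounded by $CW(z)\ell^{r+3-j}$. Since $\eps\le\ell$ and $\alpha<r+1$, the claim follows. For $\ell>1$ each term is at most $CW(z)\ell^S$, because $r+2\le S$.

Integrate against $q_k(z,w)\,dw$ and sum over $j$. By (\ref{Ai}) and (A1), the polynomial terms add up to
\begin{equation}\label{poly}
v(t_k,z)+\sum_{J=0}^r\eps^{J+2}\sum_{i+j=J}A_iv_j(t_k,z).
\end{equation}
By (\ref{vj}) this equals $v(t_k,z)$. Hence $|P_kv(t_{k+1})-v(t_k)|\le Ch\omega_nW$, and (\ref{mom}) gives $|T_1|\le C\omega_n$.

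\step{Treatment of the term $T_2$.} The moments of $\varphi$ of positive order vanish. So Taylor's formula and (\ref{vloc}) give $|V_j-v_j|(t_{n_1},z)\le C\eps^{\alpha+2-j}W(z)$. By (\ref{mom}), $|T_2|\le C\eps^{\alpha+2}$.

\step{Treatment of the term $T_3$.} Let $n_1\le k<n$ and $K_k=(1-t_k)^{\eta-1}$. By (\ref{vneg}) and (\ref{fnorm}),
\begin{equation}\label{Kk}
\|v_j\|_{\alpha+2-j,[0,t_{k+1}]}\le CK_k .
\end{equation}
For $k=n-1$ we have used Lemma 7 with exponent $1$ in place of $\eta$. The same bound holds for $V_j$. If $g$ is bounded and has spectrum in $|\theta|\le2\Lambda$, then (N4), (\ref{blocks}), Lemma 1 and Lemma 4 give
\begin{equation}\label{dual}
|\langle\zeta u_k,g\rangle|\le C[\zeta u_k]_\gamma\|g\|_{(-b)}\le C\|\zeta\|_{C^\gamma}\|g\|_{(-b)} .
\end{equation}
Expanding the drift by (N2), we obtain
\[
\langle u_k,P_kV(t_{k+1})\rangle=\sum_{j=0}^r\sum_\kappa\frac{\eps^{j+2|\kappa|}}{\kappa!}\int\big\langle m_k^\kappa\,q_k(\cdot,w)\,u_k,\ D^\kappa V_j(t_{k+1},\cdot+\eps w)\big\rangle\,dw .
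\]
We use (\ref{dual}) with $\zeta=m_k^\kappa q_k(\cdot,w)$, for which $\|\zeta\|_{C^\gamma}\le C^{|\kappa|+1}\psi(w)$.

Suppose first that $j+2|\kappa|\ge r+3$. By (N2) and (\ref{Kk}),
\[
\eps^{j+2|\kappa|}\|D^\kappa V_j(t_{k+1})\|_{(-b)}\le C^{|\kappa|}\eps^{j+2|\kappa|}\Lambda^{(|\kappa|+j-\alpha-2)_+}K_k\le C^{|\kappa|}\eps^{\alpha+2}K_k .
\]
The translation costs a factor $W(w)$. So these terms contribute at most $C\eps^{\alpha+2}K_k$ in total.

If $j+2|\kappa|\le r+2$, apply Lemma 6(c) to $D^\kappa V_j$ with $a=\alpha+2-j-2|\kappa|$. After multiplication by $\eps^{j+2|\kappa|}$, the remainder has norm $\|\cdot\|_{(-b)}$ at most $CK_k\Theta(\ell)$. These remainders contribute at most $Ch\omega_nK_k$. The polynomial terms add up as in (\ref{poly}). Thus
\begin{equation}\label{late}
\Big|\langle u_k,P_kV(t_{k+1})-V(t_k)\rangle-\sum_{J=0}^r\eps^{J+2}\langle u_k,\Gamma_J\rangle\Big|\le Ch\omega_nK_k ,
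\end{equation}
where, by (\ref{vj}),
\[
\Gamma_J=\sum_{i+j=J}A_i\Pi_\Lambda v_j(t_k)=\sum_{i+j=J}A_i(\Pi_\Lambda-1)v_j(t_k).
\]
By (\ref{Kk}), each derivative of $v_j$ that occurs here has norm $\|\cdot\|_{(\alpha-J-b)}$ at most $CK_k$. Since $\alpha-J-b<0$, the first expression gives $\|\Gamma_J\|_*\le C\Lambda^{b+J-\alpha}K_k$. Since $\alpha>J$, the second expression and Lemma 6(a) with $a=0$ give $\|\Gamma_J\|_{(-b)}\le C\Lambda^{J-\alpha}K_k$. By Lemma 4 and (\ref{dual}),
\[
|\langle u_k,\Gamma_J\rangle|\le\|u_k-\Pi_\Lambda u_k\|_W\|\Gamma_J\|_*+|\langle u_k,\Pi_\Lambda\Gamma_J\rangle|\le C\eps^{\alpha-J}K_k .
\]
Inserting this into (\ref{late}), we conclude that
\[
|T_3|\le C\omega_n\sum_{k<n}h(1-t_k)^{\eta-1}\le C\omega_n .
\]
This establishes (\ref{goal2}), and with it Theorem 1. \hfill$\square$

\section{Proofs of Theorem 2 and Corollary 2.}

\pf{Theorem 2} (a) Take $M>S+3$, and let $q_0$ be the probability density proportional to $(1+|\cdot|)^{-M}*\varphi_{1/4}^2$. It is even, has spectrum in $[-1,1]$ and is comparable to $(1+|y|)^{-M}$. Its derivatives are $O((1+|y|)^{-M})$. Let $g\ne0$ be a real Schwartz function with spectrum in $2\le|\theta|\le3$. All moments of $g$ vanish, and $g*q_0=0$. Put
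\[
q(x,y)=q_0(y)+\zeta(x)g(y).
\]
Here $\zeta$ is a small multiple of $x_+^\gamma$, multiplied by a smooth cutoff that equals $1$ near $0$ and vanishes for $|x|\ge1/2$. Then $q$ is a density satisfying (A1)--(A3).

Write $g^\eps=\eps^{-1}g(\cdot/\eps)$, and likewise for $q_0$. We have $u_n=q_0^\eps*u_{n-1}+g^\eps*(\zeta u_{n-1})$. Therefore
\[
(g^\eps*u_n)(\eps w_0)=\int(g*g)(w_0-w)\,\zeta(\eps w)\,u_{n-1}(\eps w)\,dw .
\]
By Theorem 1 with $\beta=0$, $u_{n-1}$ converges uniformly to a normal density $p$. Furthermore, $\zeta(\eps w)/\zeta(\eps)\to w_+^\gamma$, and this ratio is bounded by $C(1+|w|)^{\gamma+1}$. Hence
\[
\frac{(g^\eps*u_n)(\eps w_0)}{\zeta(\eps)}\longrightarrow p(0)\int(g*g)(w_0-w)\,w_+^\gamma\,dw .
\]
Away from the origin, the Fourier transform of $w_+^\gamma$ is a smooth function of modulus $\Gamma(\gamma+1)|\theta|^{-\gamma-1}$. So the limit is nonzero for some $w_0$. On the other hand, $\|g^\eps*\mathcal E_n\|_\infty$ decays faster than every power of $\eps$. It follows that $\|u_n-\mathcal E_n\|_\infty\ge c\,\zeta(\eps)$ for large $n$.

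(c) Use the same construction, with $S$ as in KM and with $x_+^2/\log(1/|x|)$ in place of $x_+^\gamma$. The argument above applies with exponent $2$ and gives the lower bound $c/(n\log n)$. It remains to check the assumptions of KM. The drift and the moments are constant, $T=1$ and $\zeta\in C^2$. So the only condition that needs proof is
\[
|\partial_x^iq^{(j)}(x,y)|\le Cj^{-1/2}\psi(j^{-1/2}y),\qquad i\le3,\quad j\ge2,
\]
for the convolution powers $q^{(j)}=q_0^{*j}+\zeta^jg^{*j}$. We take $\psi=C(1+|y|)^{2-M}$. The bound for $q_0^{*j}$ follows from Theorem 1 with $M-2$ moments when $j$ is large, and it is clear for bounded $j$. Next, $|g^{*j}(y)|\le C_1^j(1+|y|)^{-M}$. Since $\zeta\zeta'''\to0$ at $0$, the powers $\zeta^j$ with $j\ge2$ have three continuous derivatives. If the multiple in the definition of $\zeta$ is small enough, these powers and their derivatives are bounded by $CC_1^{-j}$. This gives the required bound.

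(b) Let $q(y)$ be proportional to $\sum_{k\ge1}k^{-2}2^{-kS}\,\mathbf 1\{||y|-2^k|\le1/2\}$. This density is even and bounded, and it has $S$ moments. By L\'evy's inequality, for each $\epsilon>0$,
\[
\mathbf P(|X_{n,h}|>n^\epsilon)\ge\tfrac12\,\mathbf P\big(\max_{i\le n}|\xi_{i,h}|>n^{1/2+\epsilon}\big)\ge c\,n^{1-S/2-S\epsilon}(\log n)^{-2}.
\]
The integral of $|\mathcal E_n|$ over $|y|>n^\epsilon$ decays faster than every power of $n$, and $1/W$ is integrable. For small $\epsilon$ this gives the first claim. For fixed $n$, the sum of the innovations lies within $3n$ of $2^k$ with probability at least $c_nk^{-2}2^{-kS}$. Letting $k\to\infty$ gives the second claim. \hfill$\square$

\pf{Corollary 2} (a) Since $S>d$, Corollary 1 shows that the two transition kernels differ by at most $e=Cn^{-3/2}$ in $L^1$, uniformly in the initial time and point. The signed kernel thus has norm at most $1+e$. Replacing one factor at a time gives $\|\mathsf P_h-\mathsf R_h\|_1\le(1+e)^N-1$.

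(b) Consider one transition in the normalization of Section 3.1. Replacing $q(t,x,y)$ by $q(t,x,-y)$ preserves our conditions and multiplies $A_i$ by $(-1)^i$. It therefore leaves $p$ unchanged and changes the sign of $\pi_1$. Apply Theorem 1 with $\beta=2$ to both models, with an arbitrary large number $k$ of steps. Densities are nonnegative, so
\[
|\pi_1|\le\sqrt k\,p+\frac{C}{\sqrt k\,W}.
\]
As in the proof of Glaeser's inequality, we optimize at each point. Since $pW\le C$, we can take $k$ of order $1/(pW)$, and we get $|\pi_1|\le C\sqrt{p/W}$. Hence
\[
|p_h-p|\le C\eps\sqrt{p/W}+C\eps^2/W ,
\]
which implies $|\sqrt{p_h}-\sqrt p|\le C\eps/\sqrt W$. So $\int\sqrt{p_hp}\,dy\ge1-C/n$, uniformly in the initial time and point. Integrating over the observations from the last to the first, we see that the Hellinger affinity of $\mathsf P_h$ and $\mathsf Q_h$ is at least $(1-C/n)^N\ge1-CN/n$. The Cauchy--Schwarz inequality gives $\|\mathsf P_h-\mathsf Q_h\|_1\le C\sqrt{N/n}$. \hfill$\square$

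\bigskip
\noindent{\large\bf References.}

\begin{enumerate}
\item Bally V., Rey C. (2016). Approximation of Markov semigroups in total variation distance. \textit{Electron. J. Probab.}, \textbf{21}.
\item Bally V., Talay D. (1996). The law of the Euler scheme for stochastic differential equations: II. Convergence rate of the density. \textit{Monte Carlo Methods Appl.}, \textbf{2}, 93--128.
\item Bhattacharya R., Rao R. (1976). \textsl{Normal approximation and asymptotic expansions.} Wiley, New York.
\item Bitter I., Konakov V. (2025). Asymptotic version of the parametrix method for Markov chains converging to diffusions. arXiv:2505.24548.
\item Bobkov S., Chistyakov G., G\"otze F. (2011). Non-uniform bounds in local limit theorems in case of fractional moments. arXiv:1104.3759.
\item Bony J.-M. (1981). Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \textit{Ann. Sci. \'Ecole Norm. Sup.}, \textbf{14}, 209--246.
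\item Fitoussi M., Menozzi S. (2024). Weak error on the densities for the Euler scheme of stable additive SDEs with H\"older drift. arXiv:2410.10250.
\item Gobet E., Labart C. (2008). Sharp estimates for the convergence of the density of the Euler scheme in small time. \textit{Electron. Commun. Probab.}, \textbf{13}, 352--363.
\item Guyon J. (2006). Euler scheme and tempered distributions. \textit{Stoch. Proc. Appl.}, \textbf{116}, 877--904.
\item Jourdain B., Menozzi S. (2026). Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift! arXiv:2604.20323.
\item Konakov V., Kucher D., Mammen E. (2026). Strong invariance principles for diffusions, Markov chains and their perturbations. arXiv:2606.11142.
\item Konakov V., Mammen E. (2000). Local limit theorems for transition densities of Markov chains converging to diffusions. \textit{Probab. Theory Relat. Fields}, \textbf{117}, 551--587.
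\item Konakov V., Mammen E. (2002). Edgeworth type expansions for Euler schemes for stochastic differential equations. \textit{Monte Carlo Methods Appl.}, \textbf{8}, 271--286.
\item Konakov V., Mammen E. (2005). Edgeworth-type expansions for transition densities of Markov chains converging to diffusions. \textit{Bernoulli}, \textbf{11}, 591--641.
\item Konakov V., Mammen E. (2009). Small time Edgeworth-type expansions for weakly convergent nonhomogeneous Markov chains. \textit{Probab. Theory Relat. Fields}, \textbf{143}, 137--176. Long version: arXiv:0705.3139.
\item Konakov V., Mammen E., Woerner J. (2014). Statistical convergence of Markov experiments to diffusion limits. \textit{Bernoulli}, \textbf{20}, 623--644.
\item Konakov V., Menozzi S. (2017). Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients. \textit{Electron. J. Probab.}, \textbf{22}. arXiv:1604.00771.
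\item Ladyzhenskaya O.A., Solonnikov V.A., Ural'ceva N.N. (1968). \textsl{Linear and quasi-linear equations of parabolic type.} Amer. Math. Soc., Providence.
\item Mikulevi\v{c}ius R., Platen E. (1991). Rate of convergence of the Euler approximation for diffusion processes. \textit{Math. Nachr.}, \textbf{151}, 233--239.
\item Petrov V.V. (1975). \textsl{Sums of independent random variables.} Springer, Berlin.
\item Rey C. (2024). H\"ormander properties of discrete-time Markov processes. arXiv:2401.01167.
\item Stroock D.W., Varadhan S.R.S. (1979). \textsl{Multidimensional diffusion processes.} Springer, Berlin.
\item Talay D., Tubaro L. (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. \textit{Stochastic Anal. Appl.}, \textbf{8}, 483--509.
\end{enumerate}

\end{document}
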